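\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Sobolev solutions of the obstacle problem with a monotone coefficient:
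a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matoussi and Xu on the existence,
uniqueness and probabilistic representation of Sobolev solutions of degenerate
semilinear PDE's with obstacle and monotone coefficient. One application of
It\^o's formula to the solution of the reflected BSDE yields the gradient, the
weak equation and the reflection measure together. The argument also covers
systems without obstacle.
\end{abstract}

\noindent\textbf{Key words:} Reflected backward stochastic differential equation,
obstacle problem, monotone coefficient, Jacobian of a stochastic flow.

\medskip
\noindent\textbf{AMS Classification:} 60H30, 60H10, 35K85, 35D30.

\section{Introduction}

The backward stochastic differential equations (BSDE's) of Pardoux and Peng
\cite{PP} extend the Feynman--Kac formula to semilinear parabolic PDE's. For
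square integrable data the natural solutions lie in a Sobolev space. This case
was treated by Barles and Lesigne \cite{BL}, and by Bally and Matoussi
\cite{BM}, who brought in the stochastic flow of the forward equation.

In the reflected BSDE's of El Karoui, Kapoudjian, Pardoux, Peng and Quenez
\cite{EKPPQ}, an increasing process $K$ holds the solution above a barrier. For a
Lipschitz coefficient, Bally, Caballero, El Karoui and Fernandez \cite{BCEF}
related these equations to the obstacle problem
\[
(\partial_t+\cL)u+f(t,x,u,\sigma^*\nabla u)=-\nu,\qquad u\ge h,\qquad
\nu(u>h)=0,\qquad u_T=g,
\]
and expressed the positive measure $\nu$ in terms of $K$.

If $f$ is merely monotone in $y$, the BSDE is solved in Pardoux \cite{P} and the
reflected BSDE in Lepeltier, Matoussi and Xu \cite{LMX}. The corresponding theorem
for the obstacle problem is due to Matoussi and Xu \cite{MX}. They start from the
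results of \cite{BM} and pass through a smoothing of $f$, a penalization, a
truncation of $h$, two truncations of the data and a Picard iteration. The limits
are taken by means of an equivalence of norms and the tightness of the
approximating measures. The later extension to jump diffusions by Matoussi, Sabbagh
and Zhou \cite{MSZ} also rests on penalization and tightness. For equations without
obstacle see \cite{BEH,ZZ}, and for recent work on the equivalence of norms see
\cite{Y}. For uniformly elliptic operators, $K$ can be studied as an additive
functional with Revuz measure $\nu$, as in \cite{MS,K1}.

In this paper we prove the theorem of \cite{MX} without approximating the
equation. Let $X$ be the forward flow, $J$ its Jacobian, and
$Y^x_s=u(s,X^x_s)$ the solution of the reflected BSDE. For a test function $\phi$,
a change of variable gives
\[
\int_{\R^d}Y^x_s\,\phi(s,X^x_s)\,J^x_s\,dx=\int_{\R^d}u(s,y)\,\phi(s,y)\,dy .
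\]
The left side is a semimartingale and the right side is not random, so the
martingale part vanishes. This says exactly that $Z=\sigma^*\nabla u$. What remains
is the weak equation, in which the term containing $K$ is forced to be
deterministic. That term is the measure $\nu$. The same change of variable gives an
exact identity that replaces the equivalence of norms. Uniqueness follows from
It\^o's formula for a mollified solution.

Beyond textbook facts, we use two results: Kunita's theorem on flows of
diffeomorphisms \cite{Ku}, and the solvability of the backward equation for a fixed
starting point \cite{P,LMX}, which the statement of the theorem presupposes. No
result linking BSDE's with PDE's is used. Several ideas are borrowed. The change of
variable along the flow comes from \cite{Ku,BM}, and the formula for $\nu$ from
\cite{BCEF}. That a deterministic semimartingale has finite variation is classical
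\cite{JS}. The commutator argument is Friedrichs', as developed in \cite{DL,LL}.
Our a priori estimate combines a standard device for monotone maps \cite{Br} with a
semimartingale lying above the barrier, as in Klimsiak \cite{K2}. Precise
representatives in parabolic obstacle problems go back to Pierre \cite{Pi}.

Section 2 contains the assumptions and definitions. Section 3 shows how to pass
from processes to weak solutions and back. Sections 4 and 5 prove the theorems
without and with obstacle. Remarks \ref{r:weight} and \ref{r:MX} compare our
statements with those of \cite{MX}, and show by examples that the few conditions we
make explicit cannot be omitted. The Appendix contains the mollification argument,
the Markov property and the a priori estimate.

\section{Notations and preliminaries}

Let $B$ be the $d$-dimensional Brownian motion on the completed Wiener space
$(\Omega,\mathcal F,P)$. On an interval $[t,T]$ we use the augmented filtration of
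the increments of $B$ after $t$, and the spaces
\begin{itemize}
\item $\bS^2$ of continuous adapted processes with $E\|Y\|_\infty^2<\infty$, where
$\|Y\|_\infty=\sup_s|Y_s|$;
\item $\bH^2$ of predictable processes with $E\int_t^T|Z_s|^2ds<\infty$;
\item $\bA^2$ of nondecreasing processes $K\in\bS^2$ with $K_t=0$.
\end{itemize}
We write $Q=[0,T]\times\R^d$, $u_s=u(s,\cdot)$ and $(u,\phi)=\int u\phi\,dx$.
Integrals in space are over $\R^d$, and sums over $j$ run from $1$ to $d$. The
operator is $\cL=b\cdot\nabla+\frac12\tr(\sigma\sigma^*\nabla^2)$. It may be
degenerate.

\begin{assumption}\label{a:sde}
The Borel maps $b:Q\to\R^d$ and $\sigma:Q\to\R^{d\times d}$ are respectively $C^2$
and $C^3$ in $x$. Their derivatives of positive order are bounded, and so are
$b(\cdot,0)$ and $\sigma(\cdot,0)$.
\end{assumption}

\begin{assumption}\label{a:weight}
The weight $\rho$ is integrable and lies between two positive multiples of $e^F$,
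where $F\in C^2(\R^d)$ and $\nabla F$, $\nabla^2F$, $\sigma^*\nabla F$, $\cL F$ are
bounded.
\end{assumption}

In the proofs we take $\rho=e^F$, which does not change the weighted spaces.

\begin{remark}\label{r:weight}
Assumption \ref{a:weight} always holds for $\rho=(1+|x|)^{-p}$, $p>d$, with
$F=-\frac p2\log(1+|x|^2)$. For the equation without obstacle, \cite{MX} also allows
weights such as $e^{-|x|}$. All of these are covered when $b$ and $\sigma$ are
bounded. For unbounded coefficients a restriction is needed: if $d=T=1$,
$\sigma=0$, $f=0$, $b(x)=x$, $\rho=e^{-|x|}$ and $g=e^{|x|/3}$, the solution
$g(e^{1-t}x)$ is not square integrable for $dt\otimes\rho\,dx$.
\end{remark}

\begin{assumption}\label{a:data}
The maps $g:\R^d\to\R^n$ and $f:Q\times\R^n\times\R^{n\times d}\to\R^n$ are Borel,
$g\in\bL^2(\rho\,dx)$, and $f^0:=|f(\cdot,\cdot,0,0)|\in\bL^2(dt\otimes\rho\,dx)$.
There are $k>0$, $\mu\in\R$ and a continuous increasing
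$\varphi:\R_+\to\R_+$ such that, omitting $(t,x)$,
\begin{enumerate}
\item[(i)] $|f(y,z)|\le|f(0,z)|+\varphi(|y|)$;
\item[(ii)] $|f(y,z)-f(y,z')|\le k|z-z'|$;
\item[(iii)] $\langle y-y',f(y,z)-f(y',z)\rangle\le\mu|y-y'|^2$;
\item[(iv)] $f$ is continuous in $y$.
\end{enumerate}
\end{assumption}

The last assumption concerns only the obstacle problem.

\begin{assumption}\label{a:obst}
We have $n=1$, $h\in C(Q)$ and $h_T\le g$. For some positive constants,
$|h(t,x)|\le\kappa(1+|x|^\beta)$ and $\varphi(r)\le\kappa_1(1+r^{\beta_1})$. The
weight is $\rho=(1+|x|)^{-p}$ with $p>d+\beta+\beta\max(1,\beta_1)$.
\end{assumption}

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, and put
$\sigma_0=b-\frac12\sum_j(\sigma_j\cdot\nabla)\sigma_j$. For $0\le j\le d$ set
\[
V_j=\sigma_j\cdot\nabla,\qquad D_j\phi=\dv(\sigma_j\phi),\qquad\text{so that}\qquad
\cL=V_0+\tfrac12\textstyle\sum_jV_j^2 .
\]
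For locally integrable $u$, $V_ju$ is the distribution $\phi\mapsto-(u,D_j\phi)$, and
$\sigma^*\nabla u=(V_1u,\dots,V_du)$. The space $\cH$ consists of the Borel functions
$u$ on $Q$ such that $u$ and $\sigma^*\nabla u$ belong to
$\bL^2(dt\otimes\rho\,dx)$. On it we have the form
\[
\cE(u,\phi):=-(\cL u,\phi)=(u,D_0\phi)+\tfrac12\textstyle\sum_j(V_ju,D_j\phi).
\]
Let $G\in\bL^1_\loc(Q)$ and let $\nu$ be a positive Radon measure on $Q$. We say
that $u\in\cH$ satisfies \eqref{weak} if, for every $t$, $u_t$ is locally integrable
and
\begin{equation}\label{weak}
\int_t^T\big[(u_s,\partial_s\phi)+\cE(u_s,\phi_s)\big]ds+(u_t,\phi_t)-(g,\phi_T)
=\int_t^T(G_s,\phi_s)\,ds+\int_{[t,T]\times\R^d}\phi\,d\nu
\end{equation}
for all $\phi\in C_c^{1,\infty}(Q)$.

\begin{definition}
A weak solution of the PDE$(g,f)$ is a function $u\in\cH$ that satisfies
\eqref{weak} with $G=f(\cdot,\cdot,u,\sigma^*\nabla u)$ and $\nu=0$.
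\end{definition}

Since $\nu$ may be singular, the contact set has a meaning only after a
representative of $u$ is chosen. We use the Lebesgue representative
\[
u^*(s,y)=\limsup_{m\to\infty}\frac1{|B(y,1/m)|}\int_{B(y,1/m)}u(s,y')\,dy' ,
\]
taken componentwise. For every $s$ we have $u^*_s=u_s$ a.e.

\begin{definition}\label{d:obst}
A weak solution of the PDE with obstacle $(g,f,h)$ is a pair $(u,\nu)$ such that
\begin{enumerate}
\item[(i)] $u\in\cH$, $u\ge h$ a.e.\ and $u_T=g$ a.e.;
\item[(ii)] $\nu$ is a positive measure carried by $\{u^*=h\}$, and
$\int_Q\rho\,d\nu<\infty$;
\item[(iii)] \eqref{weak} holds with $G=f(\cdot,\cdot,u,\sigma^*\nabla u)$.
\end{enumerate}
\end{definition}

\section{Stochastic flow and its Jacobian}

Assumptions \ref{a:sde}--\ref{a:data} are in force. Fix $t$, and let
$X^x=X^{t,x}$ solve
\[
dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s,\qquad X_t=x .
\]
By \cite[Theorem 4.6.5]{Ku}, almost surely all the maps $x\mapsto X^x_s$ are
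$C^1$-diffeomorphisms of $\R^d$, and $X$, $\nabla X$ and the inverse flow $\widehat X$
are jointly continuous in time and space. Let $J=\det\nabla X>0$,
$\widehat J=\det\nabla\widehat X$ and $W^x_s=\rho(X^x_s)J^x_s$. For Borel $\psi\ge0$
we have, path by path,
\begin{equation}\label{cv}
\int\psi(X^x_s)J^x_s\,dx=\int\psi\,dy,\qquad\quad
\int\psi(X^x_s)W^x_s\,dx=\int\psi\rho\,dy .
\end{equation}

In stochastic differentials, functions are evaluated at $(s,X_s)$. The linear
equation for $\nabla X$ and It\^o's formula for the determinant give Liouville's
formula
\[
dJ=J\Big(\alpha\,ds+\sum_j\dv\sigma_j\,dB^j\Big),\qquad
\alpha=\dv b+\tfrac12\sum_j\big[(\dv\sigma_j)^2-\tr\big((\nabla\sigma_j)^2\big)\big].
\]
Hence, for a test function $\phi$,
\begin{equation}\label{dphi}
d(\phi J)=J\Big(\partial_s\phi+D_0\phi+\tfrac12\sum_jD_j^2\phi\Big)ds
+J\sum_jD_j\phi\,dB^j .
\end{equation}
Indeed, the product rule gives the drift
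$J(\partial_s\phi+\cL\phi+\alpha\phi+\sum_j\dv\sigma_j\,V_j\phi)$, which equals the
one above because $\dv(V_j\sigma_j)=\tr((\nabla\sigma_j)^2)+V_j\dv\sigma_j$. In the
same way
\begin{equation}\label{dW}
dW=W(a\,ds+c\cdot dB),\qquad c_j=\dv\sigma_j+V_jF,
\end{equation}
with $a=\alpha+\cL F+\sum_jV_jF\,(\frac12V_jF+\dv\sigma_j)$. The functions $a$ and
$c$ are bounded.

\begin{lemma}\label{l:loc}
For every $R$ there is $C_R<\infty$ such that
$\int_{|x|\le R}E\psi(X^x_s)\,dx\le C_R\int\psi\rho\,dy$ for all $s$ and all Borel
$\psi\ge0$.
\end{lemma}

\begin{proof}
By \eqref{cv} we may take $C_R=E\sup_{|x|\le R}\|1/W^x\|_\infty$. By \eqref{dW},
$1/W^x\le C\rho(x)^{-1}e^{-I^x}$ with $I^x=\int_t^\cdot c(r,X^x_r)\cdot dB_r$. The
function $c$ is bounded and its gradient has linear growth. So the usual moment
bounds for $X$ and the BDG inequality give
$E\|e^{-I^x}-e^{-I^{x'}}\|_\infty^q\le C|x-x'|^q$ on bounded sets, for every $q\ge2$.
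Kolmogorov's criterion with $q>d$ shows that $C_R<\infty$.
\end{proof}

By a \emph{family} we mean adapted processes indexed by almost every $x$, jointly
measurable for the product of the Borel and predictable $\sigma$-fields. We call a
family $U$ \emph{regular} if its processes are continuous and
$x\mapsto\|U^x\|_\infty$ is a.s.\ locally integrable.

\begin{lemma}\label{l:precise}
Let $U$ be a regular family. Suppose that for each $s$ there is a Borel function
$w_s$ with $U^x_s=w_s(X^x_s)$, $dx\otimes P$-a.e. Then $w^*$ is Borel on
$[t,T]\times\R^d$ and, $dx\otimes P$-a.e., $U^x_s=w^*(s,X^x_s)$ for all $s$
simultaneously.
\end{lemma}

\begin{proof}
For $\chi\in C_c(\R^d)$, the continuous process $\int\chi(X^x_s)U^x_sJ^x_s\,dx$ is a
modification of the deterministic function $(w_s,\chi)$. That function is therefore
continuous, and the two are indistinguishable. Using countably many $\chi$, we see
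that for almost every $\omega$, and then for every $s$, $U_s=w_s\circ X_s$ a.e.\ in
space. Fix such an $\omega$. The averages of $w_s$ over balls are averages of
$U_s\circ\widehat X_s$, so $w^*$ is Borel.

The map $x\mapsto U^x$ is locally integrable with values in the separable space
$C[t,T]$, so almost every $x$ is a Lebesgue point of it. Locally, and uniformly in
$s$, $\widehat X_s$ is Lipschitz and $J_s$ is bounded. At a Lebesgue point we thus
have, as $\eps\to0$,
\[
\sup_s\ \eps^{-d}\!\int_{B(X^x_s,\eps)}|w_s(y)-U^x_s|\,dy
\le C\eps^{-d}\!\int_{B(x,C\eps)}\|U^{x'}-U^x\|_\infty\,dx'\longrightarrow0 .\qedhere
\]
\end{proof}

Let $K$ be a family of continuous nondecreasing processes with $K_t=0$. We say that
$K$ \emph{represents} a measure $\nu$ if, for all bounded Borel $\phi,\psi\ge0$,
\begin{equation}\label{rep}
\int_{[t,T]\times\R^d}\phi(s,\widehat X^y_s)\,\widehat J^y_s\,\psi(s,y)\,\nu(ds,dy)
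=\int\!\!\int_t^T\phi(s,x)\,\psi(s,X^x_s)\,dK^x_s\,dx\qquad\text{a.s.}
\end{equation}
If $n>1$, it is understood that $K=0$ and $\nu=0$. The next proposition is the
heart of the paper.

\begin{proposition}\label{p:direct}
Let $K$ be as above, and let $Y,Z$ be families, with $Y$ regular, such that
\[
dY=-\Gamma\,ds-dK+Z\,dB,\qquad\Gamma_s=f(s,X_s,Y_s,Z_s),\qquad Y_T=g(X_T),
\]
\begin{equation}\label{int}
\int E\int_t^TW^x_s\Big[\big(|Y^x_s|^2+|Z^x_s|^2+|\Gamma^x_s|\big)ds+dK^x_s\Big]dx<\infty .
\end{equation}
Suppose that for each $s$ there is a Borel function $u_s$ with $Y^x_s=u_s(X^x_s)$,
$dx\otimes P$-a.e., and replace $u$ by $u^*$. Then, on the time interval $[t,T]$,
$u\in\cH$ and $Z^x_s=\sigma^*\nabla u(s,X^x_s)$ a.e. Moreover $K$ represents a
deterministic measure $\nu$ with $\int\rho\,d\nu<\infty$, and \eqref{weak} holds with
$G=f(\cdot,\cdot,u,\sigma^*\nabla u)$.
\end{proposition}

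\begin{proof}
\textbf{Step 1}: \textit{the martingale part vanishes.} By Lemma \ref{l:precise},
$u$ is Borel. For $\phi\in C_c^{1,\infty}(Q)$, \eqref{dphi} gives
\begin{equation}\label{ito}
\begin{split}
d(Y\phi J)={}&J\Big[Y\Big(\partial_s\phi+D_0\phi+\tfrac12\sum_jD_j^2\phi\Big)
+\sum_jZ^jD_j\phi-\Gamma\phi\Big]ds-J\phi\,dK\\
&+\sum_jJ\big(Z^j\phi+YD_j\phi\big)\,dB^j .
\end{split}
\end{equation}
We integrate in $x$. The stochastic Fubini theorem \cite[Theorem IV.65]{Pr}, for the
finite measure $\rho\,dx$, requires that the integrand of $dB$, divided by $\rho(x)$,
be a.s.\ in $\bL^2(ds\otimes\rho\,dx)$. This follows from \eqref{int}, because a.s.\
the integrand vanishes for $x$ outside a compact set. By \eqref{cv} we get
\[
(u_s,\phi_s)-(u_t,\phi_t)=A_s+\int_t^sm_r\,dB_r,\qquad
m^j=\int J\big(Z^j\phi+YD_j\phi\big)\,dx,
\]
where $A$ collects the $ds$ and $dK$ terms. All the expressions in $\phi$ are bounded
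by $C\rho$. So \eqref{int} shows that the continuous process $A$ has integrable
variation and that $m\in\bH^2$; here we use the Cauchy--Schwarz inequality and
$\int W_s\,dx=\int\rho\,dy$. The left side is deterministic, so it equals $EA_s$.
Thus $\int m\,dB=EA-A$ is a continuous martingale of finite variation, and $m=0$.

\textbf{Step 2}: \textit{the gradient.} Apply Step 1 to a countable dense set of
$\phi\in C_c^\infty(\R^d)$. After the change of variable, $m=0$ says that for a.e.\
$(s,\omega)$
\[
(Z^j_s\circ\widehat X_s,\phi)=-(u_s,D_j\phi)\qquad\text{for all }\phi .
\]
So the distribution $\sigma^*\nabla u_s$ is the function $Z_s\circ\widehat X_s$. In
particular this function is not random, and its expectation is a version that is
measurable in $(s,y)$. Now $\Gamma_s=G(s,X_s)$. By \eqref{cv} and \eqref{int},
$u\in\cH$ and $G\in\bL^1(ds\otimes\rho\,dx)$.

\textbf{Step 3}: \textit{the equation and the measure.} Since
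$(u,D_j^2\phi)=-(V_ju,D_j\phi)$, the integral in $x$ of the coefficient of $ds$ in
\eqref{ito} is $(u_s,\partial_s\phi)+\cE(u_s,\phi_s)-(G_s,\phi_s)$. Hence the identity
$(g,\phi_T)-(u_s,\phi_s)=A_T-A_s$ is exactly \eqref{weak} at time $s$, with $\nu$
replaced by the random measure
\[
N(\psi)=\int\!\!\int_t^T\psi(r,X^x_r)\,J^x_r\,dK^x_r\,dx .
\]
We have $EN(\rho)<\infty$ by \eqref{int}. All the other terms of \eqref{weak} are
deterministic, so $N(\phi)=EN(\phi)$ a.s. Countably many $\phi$ determine a Radon
measure, so a.s.\ $N$ equals $\nu:=EN$. For each such $\omega$, integrating
$\phi(s,\widehat X^y_s)\widehat J^y_s\psi(s,y)$ against $\nu=N$ gives \eqref{rep}.
\end{proof}

The converse is proved in Section \ref{s:conv}.

\begin{proposition}\label{p:conv}
Take $t=0$. Suppose that $u\in\cH$ satisfies \eqref{weak} and that $K$ represents
$\nu$. Then, for a.e.\ $x$, the processes $Y_s=u^*(s,X^x_s)$ and
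$Z_s=\sigma^*\nabla u(s,X^x_s)$ belong to $\bH^2$, $Y$ is continuous, and
\[
dY=-G(s,X_s)\,ds-dK+Z\,dB,\qquad Y_T=g(X_T).
\]
\end{proposition}

\section{Sobolev solutions of the PDE without obstacle}

Let $\cD_t$ be the Borel set of those $x$ for which
\[
E\Big[|g(X^{t,x}_T)|^2+\int_t^Tf^0(s,X^{t,x}_s)^2ds\Big]<\infty .
\]
Its complement is negligible by Lemma \ref{l:loc}. Pardoux \cite{P} proves that this
square integrability, together with (i)--(iv) of Assumption \ref{a:data}, gives a
unique solution $(Y^{t,x},Z^{t,x})\in\bS^2\times\bH^2$ of
\begin{equation}\label{bsde}
Y_s=g(X^{t,x}_T)+\int_s^Tf(r,X^{t,x}_r,Y_r,Z_r)\,dr-\int_s^TZ_r\,dB_r,\qquad t\le s\le T .
\end{equation}

\begin{theorem}\label{t:pde}
Under Assumptions \ref{a:sde}--\ref{a:data}, the PDE$(g,f)$ has a unique weak
solution $u$. Take $u=u^*$. Then for every $t$ and a.e.\ $x$ we have
$u(t,x)=Y^{t,x}_t$ and, almost surely,
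\begin{equation}\label{FK}
Y^{t,x}_s=u(s,X^{t,x}_s)\ \text{ for all }s,\qquad
Z^{t,x}_s=\sigma^*\nabla u(s,X^{t,x}_s)\ \text{ for a.e. }s .
\end{equation}
\end{theorem}

The process $Z$ is defined only for a.e.\ $s$. The version given by \eqref{FK} also
satisfies $Z^{t,x}_t=\sigma^*\nabla u(t,x)$.

\begin{proof}
\textbf{a) Existence.} Put $u_t(x)=Y^{t,x}_t$ on $\cD_t$ and $u_t=0$ elsewhere.
Propositions \ref{p:markov} and \ref{p:est} of the Appendix verify the hypotheses of
Proposition \ref{p:direct}, with $K=0$, for every $t$. That proposition and Lemma
\ref{l:precise} show that $u^*$ is a weak solution and satisfies \eqref{FK}.

\textbf{b) Uniqueness.} Let $\bar u$ be a weak solution. Take $t=0$, and let
$(\bar Y,\bar Z)$ be given by Proposition \ref{p:conv}. For a.e.\ $x$, the processes
$\Delta=Y-\bar Y$ and $\zeta=Z-\bar Z$ belong to $\bH^2$, $\Delta_T=0$, and
\[
\langle\Delta,f(Y,Z)-f(\bar Y,\bar Z)\rangle\le|\mu||\Delta|^2+k|\Delta||\zeta| .
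\]
It\^o's formula for the convex function $(1+|\Delta|^2)^{1/2}$ gives
\[
|\Delta_s|\le1+\int_s^T\big(|\mu||\Delta_r|+k|\zeta_r|\big)dr
-\int_s^T\frac{\langle\Delta_r,\zeta_r\,dB_r\rangle}{(1+|\Delta_r|^2)^{1/2}},
\]
so $\Delta\in\bS^2$. We may now take expectations in It\^o's formula for
$|\Delta|^2$, and find
\[
E|\Delta_s|^2\le(2|\mu|+k^2)\int_s^TE|\Delta_r|^2dr .
\]
By Gronwall's lemma $\Delta=0$. By \eqref{cv}, $\bar u_s=u_s$ a.e., for every $s$.
\end{proof}

\section{Sobolev solutions of the PDE with obstacle}

We now add Assumption \ref{a:obst} and put $L_s=h(s,X^{t,x}_s)$. The reflected BSDE
on $[t,T]$ is
\begin{equation}\label{rbsde}
\left\{\begin{aligned}
&Y_s=g(X^{t,x}_T)+\int_s^Tf(r,X^{t,x}_r,Y_r,Z_r)\,dr+K_T-K_s-\int_s^TZ_r\,dB_r,\\
&Y\ge L,\qquad\int_t^T(Y_s-L_s)\,dK_s=0 .
\end{aligned}\right.
\end{equation}
By \cite[Theorem 2.2]{LMX}, it has a unique solution
$(Y^{t,x},Z^{t,x},K^{t,x})\in\bS^2\times\bH^2\times\bA^2$ provided that the conditions
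for \eqref{bsde} hold, $L$ is continuous, $L_T\le g(X^{t,x}_T)$, and
\[
E\Big[\sup_s(L_s^+)^2+\varphi^2\big(\sup_se^{\mu s}L^+_s\big)\Big]<\infty .
\]
Since $h$ and $\varphi$ have polynomial growth, this is so for every $x\in\cD_t$.

\begin{theorem}\label{t:obst}
Under Assumptions \ref{a:sde}, \ref{a:data} and \ref{a:obst}, the PDE with obstacle
$(g,f,h)$ has a weak solution $(u,\nu)$, with $u=u^*$, such that for every $t$:
\begin{enumerate}
\item[(i)] for a.e.\ $x$, $u(t,x)=Y^{t,x}_t$ and \eqref{FK} holds a.s.\ for the
solution of \eqref{rbsde};
\item[(ii)] the measure $\nu=1_{\{u=h\}}\nu$ and the family $K^{t,x}$ satisfy
\eqref{rep}.
\end{enumerate}
If $(\bar u,\bar\nu)$ is a weak solution, and $\bar\nu$ satisfies \eqref{rep} at $t=0$
with some family $\bar K$ of continuous nondecreasing processes, then $\bar u_s=u_s$
a.e.\ for every $s$, and $\bar\nu=\nu$.
\end{theorem}

\begin{remark}\label{r:MX}
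This is the main theorem of \cite{MX}. Two points of the statement need a comment.

(a) \textit{The exponent.} In \cite{MX} it is assumed that
$\varphi(e^{\mu t}h^+)\in\bL^2(\rho\,dx)$, which we do not need, and that
$p\ge\beta_1\beta+\beta+d+1$. The latter implies our condition on $p$ unless
$p\le d+2\beta$, which can happen only if $\beta_1<1$. For such parameters the
assertion is false. The data $f=g=0$, $\varphi(r)=r^{\beta_1}$, $h=(T-t)|x|^\beta$
meet the hypotheses of \cite{MX}, but no function above $h$ belongs to $\cH$. The
condition $h_T\le g$ is implicit in \eqref{rbsde}.

(b) \textit{The contact set.} The equation in \cite{MX} involves only
$1_{\{u=h\}}\nu$, which is our $\nu$, and no representative of $u$ is specified.
Uniqueness fails if an arbitrary one is allowed. Take $d=1$, $X=x+B$, $f=h=0$ and
$g=1$, so that $(u,\nu)=(1,0)$. Let $\bar\nu=dt\otimes\delta_0$, which is represented
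by local time, and let
$\bar u(t,x)=1+\int_0^{T-t}(2\pi r)^{-1/2}e^{-x^2/2r}dr$. Redefining $\bar u$ as $0$
on $\{x=0,\ t<T\}$ would give a second solution. Instead of $\bar u^*$ one may use any
representative for which $\bar u(s,X_s)$ is continuous, as it must be in order to
solve \eqref{rbsde}. By Proposition \ref{p:conv} and \eqref{rep}, such a
representative equals $\bar u^*$ almost everywhere for $\bar\nu$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:obst}]
\textbf{a) Existence.} Put $u_t(x)=Y^{t,x}_t$ on $\cD_t$ and pass to $u^*$. Then
$u\ge h$ and $u_T=g$ a.e. By Propositions \ref{p:markov} and \ref{p:est}, Lemma
\ref{l:precise} and Proposition \ref{p:direct} apply for every $t$. They give
$u\in\cH$, assertion (i), and a measure $\nu^t$ on $[t,T]\times\R^d$ that integrates
$\rho$ and satisfies \eqref{weak} and \eqref{rep}. Equation \eqref{weak} determines
the measure, so $\nu^t$ is the restriction of $\nu:=\nu^0$. Finally, take $t=0$,
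$\phi=1$ and $\psi=1_{\{u\ne h\}}$ in \eqref{rep}. Since $u(s,X_s)=Y_s$ for all $s$,
the right side is $\int\!\int1_{\{Y\ne L\}}\,dK\,dx=0$. So $\nu$ is carried by
$\{u=h\}$.

\textbf{b) Uniqueness.} Take $t=0$, and let $(\bar Y,\bar Z)$ be given by Proposition
\ref{p:conv}. For a.e.\ $x$ we have $\bar Y\ge L$, because $\bar u\ge h$ a.e.\ and both
processes are continuous. Formula \eqref{rep} with $\phi=1$ and
$\psi=1_{\{\bar u^*\ne h\}}$ shows that $\bar K$ grows only when $\bar Y=L$. Hence
\[
(Y-\bar Y)\,d(K-\bar K)=-(\bar Y-L)\,dK-(Y-L)\,d\bar K\le0 .
\]
So the reflection terms can be dropped from both applications of It\^o's formula in
part b) of the proof of Theorem \ref{t:pde}. We obtain $\bar u_s=u_s$ a.e.\ for every
$s$, and then $\bar\nu=\nu$ by \eqref{weak}.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{p:conv}}\label{s:conv}

Let $\eta$ be a smooth even probability density supported in the unit ball, and let
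$M_\eps$ be the convolution in space with $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$.
Square brackets denote commutators.

\medskip
\textbf{Step 1}: \textit{$[V_j,M_\eps]u\to0$ and $[\cL,M_\eps]u\to0$ in
$\bL^2_\loc(Q)$.} For a $C^1$ kernel $\theta$ supported in $|z|\le1$, put
$T_\theta w(y)=\int\theta(y,z)w(y-\eps z)\,dz$. An integration by parts gives
$[V_j,T_\theta]=T_{\theta'}$, where
\[
\theta'=\sigma_j(y)\cdot\nabla_y\theta
+\dv_z\Big(\theta\,\frac{\sigma_j(y)-\sigma_j(y-\eps z)}{\eps}\Big).
\]
Start from $\theta=\eta(z)$. Each $\sigma_j$, $0\le j\le d$, is $C^2$. So $\theta'$
and its first derivatives are locally bounded, uniformly in $\eps\le1$ and in time,
and hence so is $(\theta')'$. The operators $[V_j,M_\eps]$ and $[V_j,[V_j,M_\eps]]$
are therefore bounded on $\bL^2_\loc(Q)$, uniformly in $\eps$. They tend to $0$ on
smooth functions, hence on all of $\bL^2_\loc(Q)$. The claim follows, since $u$ and
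$V_1u,\dots,V_du$ lie in that space and
\[
[\cL,M_\eps]u=[V_0,M_\eps]u
+\sum_j\Big([V_j,M_\eps]V_ju+\tfrac12[V_j,[V_j,M_\eps]]u\Big).
\]

\textbf{Step 2}: \textit{It\^o's formula for $u^\eps=M_\eps u$.} As $K$ is continuous,
\eqref{rep} shows that $\nu$ charges no set $\{s\}\times\R^d$. In particular $u_T=g$
a.e. Testing \eqref{weak} with $\eta_\eps(y-\cdot)$ gives
\begin{equation}\label{moll}
u^\eps(s,y)=u^\eps(0,y)-\int_0^sM_\eps(\cL u+G)(r,y)\,dr
-\int_{[0,s]\times\R^d}\eta_\eps(y-y')\,\nu(dr,dy') .
\end{equation}
So $u^\eps$ and its space derivatives are jointly continuous. Along a partition, split
each increment of $u^\eps(s,X_s)$ into an increment in space, given by It\^o's
formula, followed by an increment in time, given by \eqref{moll}. Letting the mesh
tend to $0$, we find
\begin{equation}\label{itoeps}
\begin{split}
u^\eps(s,X^x_s)={}&u^\eps(0,x)+\int_0^s\big([\cL,M_\eps]u-M_\eps G\big)(r,X^x_r)\,dr\\
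&-\int_{[0,s]\times\R^d}\eta_\eps(X^x_r-y)\,\nu(dr,dy)
+\int_0^s\sigma^*\nabla u^\eps(r,X^x_r)\,dB_r .
\end{split}
\end{equation}

\textbf{Step 3}: \textit{the limit.} Let $0\le\chi\in C_c(\R^d)$ and
$\Phi_r(y)=\chi(\widehat X^y_r)\widehat J^y_r$. Almost surely $\Phi$ is continuous with
compact support in $Q$, and $\int\chi(x)w(X^x_r)\,dx=(w,\Phi_r)$. Integrate
\eqref{itoeps} against $\chi(x)\,dx$, using the stochastic Fubini theorem, and let
$\eps\to0$. The measure term is the integral of $M_\eps\Phi$ against $\nu$, and
$M_\eps\Phi\to\Phi$ uniformly. By Step 1 the commutator term disappears and the
stochastic integral converges in probability. We obtain
\[
(u_s,\Phi_s)=(u_0,\chi)-\int_0^s(G_r,\Phi_r)\,dr-\int_{[0,s]\times\R^d}\Phi\,d\nu
+\int_0^s(\sigma^*\nabla u_r,\Phi_r)\,dB_r .
\]
By \eqref{rep}, the integral against $\nu$ is $\int\chi(x)K^x_s\,dx$. The identity
thus reads $\int\chi(x)u_s(X^x_s)\,dx=\int\chi(x)U^x_s\,dx$, where
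\[
U^x_s=u_0(x)-\int_0^sG(r,X^x_r)\,dr-K^x_s+\int_0^s\sigma^*\nabla u(r,X^x_r)\,dB_r .
\]
The family $U$ is regular. For its last three terms this follows respectively from
\eqref{cv}, from \eqref{rep}, and from Lemma \ref{l:loc} with Doob's inequality. Using
countably many $\chi$, we get $U^x_s=u_s(X^x_s)$, $dx\otimes P$-a.e., for each $s$.
Lemma \ref{l:precise} now gives $U=Y$. Lastly, $Y,Z\in\bH^2$ for a.e.\ $x$ by Lemma
\ref{l:loc}.\qed

\subsection{Dependence on the starting point}

In this subsection and the next, $(Y,Z,K)$ solves either \eqref{rbsde}, or
\eqref{bsde} with $K=0$. In the second case the terms containing $L$ are omitted. The
following facts are standard; we prove them because the data are only measurable.

\begin{proposition}\label{p:markov}
For each $t$, the solutions indexed by $x\in\cD_t$ can be chosen to form families.
The function $u_t(x)=Y^{t,x}_t$ is Borel, and $Y^{t,x}_s=u_s(X^{t,x}_s)$ a.s.\ for all
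$s\ge t$ and $x\in\cD_t$.
\end{proposition}

\begin{proof}
Let $\Theta=(Y,Z,K)$ range over the Polish space $\bS^2\times\bH^2\times\bA^2$ (with
$K=0$ for \eqref{bsde}). Let $\delta(x,\Theta)$ be the sum of $\|(Y-L)^-\|_\infty$,
of $|\int(Y-L)\,dK|$, and of the sup norm of the difference between the two sides of
the backward equation. Then $E[1\wedge\delta]$ is Borel in $x$. It is continuous in
$\Theta$, by (i), (ii), (iv) and dominated convergence along a.s.\ convergent
subsequences. So its zero set, the graph of the solution map, is Borel, and hence the
map is Borel \cite[Theorem 14.12]{Ke}. Approximating it within $2^{-m}$ by countably
valued Borel maps gives jointly measurable versions.

Now fix $s$ and freeze the path of $B$ on $[t,s]$. Freezing commutes with stochastic
integration over $[s,T]$, for almost every frozen path. This is clear for simple
integrands, and extends to $\bH^2$ along a subsequence. By Fubini's theorem, for almost
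every frozen path, $y=X^{t,x}_s$ lies in $\cD_s$ and $(X,Y,Z,K-K_s)$ is a square
integrable solution of the forward and backward equations started at $(s,y)$.
Uniqueness gives $Y^{t,x}_s=u_s(y)$.
\end{proof}

\subsection{An a priori estimate}

\begin{proposition}\label{p:est}
For each $t$, \eqref{int} holds and the family $Y^{t,x}$ is regular.
\end{proposition}

\begin{proof}
Without obstacle put $\ell=0$. With obstacle put
$\ell(x)=\kappa'(1+|x|^2)^{\beta/2}$, where $\kappa'$ is so large that $\ell\ge1+|h|$.
In both cases $|\cL\ell|+|\sigma^*\nabla\ell|\le C\ell$, and
\[
H:=1+(f^0)^2+\ell^2+(\ell+1)\varphi(\ell+1)\in\bL^1(dt\otimes\rho\,dx).
\]
This is where the condition on $p$ is used. We claim that $f=f(s,x,y,z)$ satisfies
\begin{equation}\label{pt}
\langle y-\ell,f\rangle+|f|\le C(1+\ell+|y|)(1+f^0+|y|+|z|)+(\ell+1)\varphi(\ell+1).
\end{equation}
Choose a unit vector $e$ with $\langle e,f\rangle=-|f|$ and put $y_0=\ell+e$. The left
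side is then $\langle y-y_0,f\rangle$. Without obstacle, (iii) bounds it by
$\langle y-e,f(e,z)\rangle+\mu|y-e|^2$, and we conclude by (i) and (ii). With obstacle
we have $0\le y_0\le\ell+1$. If $0\le y\le y_0$, (i) and (ii) suffice. Otherwise
$y-y_0$ has the sign of $y$, and (iii) with $y'=0$ bounds the left side by
$|y-y_0|(f^0+k|z|+|\mu||y|)$. This proves \eqref{pt}.

Put $\tilde Y=Y-\ell(X)$ and $\tilde Z=Z-\sigma^*\nabla\ell(X)$. Then
\[
d\tilde Y=-(\Gamma+\cL\ell)\,ds-dK+\tilde Z\,dB,\qquad\tilde Y\,dK\le-dK,
\]
because $\tilde Y=h-\ell\le-1$ when $K$ grows. By \eqref{pt} and Young's inequality,
\[
2\langle\tilde Y,\Gamma+\cL\ell\rangle+2|\Gamma|\le\tfrac14|\tilde Z|^2+C|\tilde Y|^2+CH .
\]
The bounded process $W^\eps=W/(1+\eps W)$ satisfies an equation of the form
\eqref{dW}, with coefficients bounded uniformly in $\eps$ and $x$. For a large constant
$\lambda$, It\^o's formula therefore gives
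\[
d\big(e^{\lambda s}W^\eps|\tilde Y|^2\big)\ge
e^{\lambda s}W^\eps\Big[\big(|\tilde Y|^2+\tfrac12|\tilde Z|^2+2|\Gamma|-CH\big)ds+2\,dK\Big]
+d\mathcal M .
\]
Here $\mathcal M$ is a true martingale, since
\[
\langle\mathcal M\rangle_T\le C\sup_s\big(W_s^\eps|\tilde Y_s|^2\big)
\int_t^TW^\eps\big(|\tilde Y|^2+|\tilde Z|^2\big)ds
\]
and both factors are integrable. Taking expectations bounds the integral terms, and
the BDG inequality then bounds the supremum. Letting $\eps\to0$, we get
\begin{multline*}
E\Big[\sup_sW_s|\tilde Y_s|^2
+\int_t^TW\big[(|\tilde Y|^2+|\tilde Z|^2+|\Gamma|)\,ds+dK\big]\Big]\\
\le C\,E\Big[W_T|g-\ell|^2(X_T)+\int_t^TW_sH(s,X_s)\,ds\Big],
\end{multline*}
with $C$ independent of $x$. By \eqref{cv}, the integral in $x$ of the right side is
\[
C\int|g-\ell|^2\rho\,dy+C\int_t^T\!\!\int H\rho\,dy\,ds<\infty .
\]
Since $|Y-\tilde Y|^2+|Z-\tilde Z|^2\le CH$, this gives \eqref{int}. It also shows that
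$x\mapsto\sup_sW^x_s|\tilde Y^x_s|^2$ is a.s.\ integrable. As $1/W$ and $\ell(X)$ are
continuous in $(s,x)$, the family $Y$ is regular.
\end{proof}

\end{document}
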